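\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}

\title{An elementary approach to stable \(F\)-sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let \(F\) be an injective endomorphism of an abelian group \(\Gamma\).
  Hawthorne proved that when \(\Gamma\) is finitely generated, every
  \(F\)-sparse set that is stable in \((\Gamma,+)\) is a Boolean combination of
  groupless \(F\)-sets. A short combinatorial proof is given here. It uses no
  quantifier elimination and no length functions, it does not treat torsion
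  separately, and it does not need \(\Gamma\) to be finitely generated. Two of
  its lemmas also shorten the proof that \(F\)-sparse sets give NIP expansions
  of weakly minimal groups.
\end{abstract}

\tableofcontents

\section{Introduction}

An injective endomorphism \(F\) of an abelian group \(\Gamma\) can often serve
as the base of a numeration system, in which a string of digits
\(s_0\cdots s_k\) stands for \(s_0+Fs_1+\cdots+F^ks_k\). Bell and Moosa
\cite{bell19} used such systems to bring finite automata to bear on the
isotrivial Mordell--Lang problem. They call a subset of \(\Gamma\)
\emph{\(F\)-sparse} if it is represented by a regular language of polynomial
growth. Closely related are the \emph{groupless \(F\)-sets} of Moosa and Scanlon
\cite{moosa04}, which are built by translations, sums and finite unions from
the cycles \(\{a+F^\delta a+\cdots+F^{k\delta}a:k\in\N\}\).

Moosa and Scanlon showed, for finitely generated \(\Gamma\) and under a
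condition on \(\mathbb{Z}[F]\), that groupless \(F\)-sets are stable. Hawthorne
\cite[Theorem 6.3]{hawthorneF} proved the converse: in a finitely generated
\(\Gamma\), a stable \(F\)-sparse set is a finite Boolean combination of
groupless \(F\)-sets. He had earlier done the case of \(\mathbb{Z}^m\) with
\(F\) an integer \cite{hawthorneZ}; see \cite{point23} for a later account of
the statement. Our purpose is to give a simpler proof. We obtain:
\begin{itemize}
  \item Hawthorne's theorem for an arbitrary abelian group \(\Gamma\), with the
    Boolean combination in the explicit form of a finite union of differences.
    This is Theorem~\ref{thm:main}. Beyond the definitions, the proof uses only
    the classical description of sparse languages (Fact~\ref{fact:sparse}).
  \item As a by-product, a shorter route to the NIP theorem of
    \cite[Section 7]{hawthorneF}. This is Theorem~\ref{thm:nip}, and it plays
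    no part in the proof of Theorem~\ref{thm:main}.
\end{itemize}

Both Hawthorne's proof and ours write the elements of a sparse set \(A\) as
values \(x(e)\) of a sum of cycles, where \(e\in\N^n\) records how many terms of
each cycle are taken. The difficulty is that \(x\) is not injective, so a
Boolean description of \(x^{-1}(A)\) does not pass directly to \(A\).
In \cite{hawthorneF} this is overcome by interpreting the set of exponents in
the \(F\)-structure on \(\Gamma\) and applying the quantifier elimination
theorem of \cite{moosa04}. That step requires a torsion-free group and produces
\(F\)-sets that may involve subgroups. The subgroups are then removed by an
argument from \cite{hawthorneZ} together with the theory of length functions,
and a further automaton deals with torsion.

We avoid all of this by running an induction in \(\Gamma\) itself. Let \(T\) be
the set of values \(x(e)\) for which some coordinate of \(e\) is small or two
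coordinates are close. Then \(T\) is a finite union of translates of sums of
fewer cycles, so induction describes \(A\cap T\). Outside \(T\), \emph{every}
preimage of a point has large and well separated coordinates, and for such
\(e\) stability makes the truth of \(x(e)\in A\) depend only on a residue class.
It therefore never matters which tuples have the same image.

The supporting lemmas have antecedents. Section~\ref{sec:kernels} reproves, in
the form we need, results of Bell and Moosa \cite[Lemmas 5.3, 5.4, 6.2 and
Proposition 6.8]{bell19}. The passage between strings and sums of cycles, and
the periodicity in Lemma~\ref{lem:gaps}, are variants of \cite[Lemma 3.5 and
Proposition 2.2]{hawthorneZ}. The exchange of adjacent coordinates in
Lemma~\ref{lem:spread} comes from the proof of \cite[Proposition
3.3]{hawthorneZ}, which also inducts on the number of variables, there for
subsets of \(\N^n\). What is new is the removal of the whole image \(T\), which
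lets such an induction prove the theorem outright.

\section{Preliminaries}

Throughout, \(\Gamma\) is an abelian group, \(F\) is an injective endomorphism
of \(\Gamma\), and \(\N=\{0,1,2,\ldots\}\). If \(G\) is a positive power of
\(F\) and \(s_0\cdots s_k\) is a string of elements of \(\Gamma\), put
\[
  [s_0\cdots s_k]_G=s_0+Gs_1+\cdots+G^ks_k .
\]
The empty string \(\varepsilon\) has value \(0\). For a language \(L\) we write
\([L]_G=\{[\sigma]_G:\sigma\in L\}\). Exponents on strings denote repetition, so
that \([a^e]_G=a+Ga+\cdots+G^{e-1}a\) for \(a\in\Gamma\) and \(e\in\N\).

\begin{definition}[\cite{bell19,hawthorneF}]\label{def:span}
  A finite set \(\Sigma\subseteq\Gamma\) is an \emph{\(F\)-spanning set} if
  \begin{enumerate}[label=(\roman*)]
    \item \([\Sigma^*]_F=\Gamma\);
    \item \(0\in\Sigma=-\Sigma\);
    \item \(\Sigma+\Sigma+\Sigma+\Sigma+\Sigma\subseteq\Sigma+F\Sigma\);
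    \item \((\Sigma+\Sigma+\Sigma)\cap F\Gamma\subseteq F\Sigma\).
  \end{enumerate}
  A language is \emph{sparse} if it is regular and the number of its strings of
  length at most \(k\) is bounded by a polynomial in \(k\). A set
  \(A\subseteq\Gamma\) is \emph{\(F\)-sparse} if \(A=[L]_{F^r}\) for some
  \(r>0\) and some sparse language \(L\) over an \(F^r\)-spanning set.
\end{definition}

\begin{fact}[\cite{szilard92}; see also {\cite[Proposition 7.1]{bell19}}]
  \label{fact:sparse}
  Every sparse language is a finite union of languages
  \(v_0w_1^*v_1\cdots w_k^*v_k\), where the \(v_i\) and \(w_i\) are strings.
\end{fact}

Listing in order all the non-empty \(v_i\) and \(w_i\) that occur, we see that a
sparse language is contained in \(\sigma_1^*\cdots\sigma_m^*\) for some
non-empty strings \(\sigma_1,\ldots,\sigma_m\).

\begin{definition}
  For \(a\in\Gamma\) and \(\delta>0\) let
  \(C(a;F^\delta)=\{[a^e]_{F^\delta}:e\ge1\}\). A \emph{groupless \(F\)-set} is
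  a finite union of sets
  \(\gamma+C(a_1;F^{\delta_1})+\cdots+C(a_n;F^{\delta_n})\), where
  \(\gamma\in\Gamma\) and \(n\ge0\). A set \(A\subseteq\Gamma\) is
  \emph{stable} if for some \(\ell\) there are no
  \(u_1,\ldots,u_\ell,v_1,\ldots,v_\ell\in\Gamma\) with
  \(u_p+v_q\in A\iff p\le q\).
\end{definition}

\section{Finiteness of kernels}\label{sec:kernels}

In this section \(\Sigma\) is an \(F\)-spanning set. The spanning axioms enter
our proofs through the next lemma, which says that carries stay bounded.

\begin{lemma}\label{lem:carry}
  Each finite subset of \(\Gamma\) lies in a finite set \(K\) such that
  \(Fc\in K+K\) implies \(c\in K\).
\end{lemma}

\begin{proof}
  Let \(\Sigma_0=\{0\}\) and \(\Sigma_{k+1}=\Sigma+F\Sigma_k\). These finite
  sets increase, and by (i) their union is \(\Gamma\). We have
  \(\Sigma+\Sigma_k+\Sigma_k\subseteq\Sigma_{k+1}\). This is clear for \(k=0\),
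  and by (iii) and induction
  \[
    \Sigma+\Sigma_{k+1}+\Sigma_{k+1}
    \subseteq\Sigma+F(\Sigma+\Sigma_k+\Sigma_k)\subseteq\Sigma_{k+2}.
  \]
  Take \(K=\Sigma_{k+1}\) with \(k\) large. Suppose \(Fc=s+s'+F(y+y')\) with
  \(s,s'\in\Sigma\) and \(y,y'\in\Sigma_k\). By (iv), \(s+s'=Ft\) for some
  \(t\in\Sigma\). Since \(F\) is injective, \(c=t+y+y'\in K\).
\end{proof}

Let \(G=F^\delta\) with \(\delta>0\). For \(d\in\Gamma\) and
\(B\subseteq\Gamma\) put
\[
  \partial_dB=\{y\in\Gamma:d+Gy\in B\}.
\]
Thus \([s_0\cdots s_k]_G\in B\) if and only if
\(0\in\partial_{s_k}\cdots\partial_{s_0}B\).

\begin{lemma}\label{lem:kernel}
  Suppose \(A=[L]_F\) with \(L\subseteq\Sigma^*\) regular. For any
  \(\gamma\in\Gamma\) and finite \(D\subseteq\Gamma\), there is a finite family
  \(\K\) of subsets of \(\Gamma\) that contains \(A-\gamma\) and is closed under
  \(\partial_d\) for all \(d\in D\).
\end{lemma}

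\begin{proof}
  The operator \(\partial_d\) for \(F^\delta\) is the operator \(\partial_d\)
  for \(F\) followed by \(\delta-1\) applications of \(\partial_0\) for \(F\).
  So after adding \(0\) to \(D\) we may assume \(G=F\). We may also replace
  \(L\) by \(L0^*\).

  For \(u\in\Sigma^*\) let \(A_u=\{[v]_F:uv\in L\}\). There are finitely many
  such sets, since \(A_u\) depends only on the state that a deterministic
  automaton for \(L\) reaches on reading \(u\). As \(L\) is closed under
  appending \(0\), we can always take \(v\) non-empty, and so
  \(A_u=\bigcup_{s\in\Sigma}(s+FA_{us})\). Let \(K\) be given by
  Lemma~\ref{lem:carry} for the set \(\{\gamma\}\cup(D-\Sigma)\). For \(c\in K\)
  and \(d\in D\),
  \[
    \partial_d(A_u-c)=\{y:c+d+Fy\in A_u\}
    =\bigcup\{A_{us}-c' : s\in\Sigma,\ Fc'=c+d-s\},
  \]
  and each \(c'\) occurring here lies in \(K\). Since \(\partial_d\) commutes
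  with unions, we can take \(\K\) to consist of all unions of sets \(A_u-c\)
  with \(u\in\Sigma^*\) and \(c\in K\).
\end{proof}

\section{Stable \texorpdfstring{\(F\)}{F}-sparse sets}

We can now state the main result. The existence of a spanning set for a power
of \(F\) is part of the definition of \(F\)-sparsity, and nothing else is
assumed about \(\Gamma\).

\begin{theorem}\label{thm:main}
  If \(A\subseteq\Gamma\) is \(F\)-sparse and stable, then \(A\) is a finite
  union of sets \(S\setminus T\), where \(S\) and \(T\) are groupless
  \(F\)-sets.
\end{theorem}

\begin{definition}
  Let \(G\) be a positive power of \(F\). A \emph{\(G\)-cycle map} in \(n\)
  variables is a map \(x\colon\N^n\to\Gamma\) of the form
  \[
    x(e)=\gamma+[a_1^{e_1}]_G+\cdots+[a_n^{e_n}]_G,
    \qquad\text{where }\gamma,a_1,\ldots,a_n\in\Gamma.
  \]
\end{definition}

\begin{remark}\label{rem:maps}
  Let \(x\) be a \(G\)-cycle map in \(n\) variables.
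  \begin{enumerate}[label=(\alph*)]
    \item The image of \(x\) is \(\gamma+\sum_i(\{0\}\cup C(a_i;G))\), which is
      a groupless \(F\)-set.
    \item For \(c\in\N\) and \(i\ne j\), substituting \(e_j=c\) or
      \(e_j=c+e_i\) gives a \(G\)-cycle map in \(n-1\) variables. The first case
      is clear, and in the second
      \([a_i^{e_i}]_G+[a_j^{c+e_i}]_G=[a_j^c]_G+[(a_i+G^ca_j)^{e_i}]_G\).
    \item For \(\rho\in\N^n\) and \(N>0\), the map \(e\mapsto x(\rho+Ne)\) is a
      \(G^N\)-cycle map. Indeed,
      \([a_i^{\rho_i+Ne_i}]_G=[a_i^{\rho_i}]_G+[b_i^{e_i}]_{G^N}\) with
      \(b_i=G^{\rho_i}[a_i^N]_G\).
  \end{enumerate}
\end{remark}

We first show that one cycle map covers a whole sparse set.

\begin{lemma}\label{lem:cover}
  Let \(\sigma_1,\ldots,\sigma_m\) be non-empty strings over \(\Gamma\), let
  \(\delta>0\) be a common multiple of their lengths, and let \(G=F^\delta\).
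  Then \([\sigma_1^*\cdots\sigma_m^*]_F\) is contained in the image of a
  \(G\)-cycle map.
\end{lemma}

\begin{proof}
  Let \(\sigma=\sigma_1^{k_1}\cdots\sigma_m^{k_m}\), and let \(s_0s_1\cdots\) be
  \(\sigma\) followed by infinitely many zeroes. Then \(s_j=s_{j+\delta}\)
  unless \(j\) is among the last \(\delta\) positions of one of the \(m\)
  factors \(\sigma_i^{k_i}\). Put
  \(t_i=[s_{i\delta}\cdots s_{i\delta+\delta-1}]_F\). The \(t_i\) are eventually
  zero, they lie in a finite set \(\Theta\) independent of \(k_1,\ldots,k_m\),
  and \(t_{i-1}\ne t_i\) for at most \(m\delta\) values of \(i\). Since
  \(t_j=\sum_{i>j}(t_{i-1}-t_i)\), we have
  \[
    [\sigma]_F=\sum_{j\ge0}G^jt_j=\sum_{i\ge1}[(t_{i-1}-t_i)^i]_G .
  \]
  So \([\sigma]_F\) is a value of the \(G\)-cycle map
  \[
    x(e)=\sum_{a\in(\Theta-\Theta)\setminus\{0\}}\ \sum_{h=1}^{m\delta}
    [a^{e_{a,h}}]_G .
  \]
  Namely, take \(e_{a,h}\) to be the \(h\)-th smallest \(i\) with
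  \(t_{i-1}-t_i=a\), or \(0\) if there are fewer than \(h\) such \(i\).
\end{proof}

For the next two lemmas, let \(A=[L]_F\) with \(L\) a regular language over an
\(F\)-spanning set, and let \(x\) be a \(G\)-cycle map in \(n\) variables. Say
that \(e\in\N^n\) is \emph{ordered by} a permutation \(\pi\) if
\(e_{\pi(1)}\le\cdots\le e_{\pi(n)}\). Its \emph{gaps} are then
\(g_1=e_{\pi(1)}\) and \(g_k=e_{\pi(k)}-e_{\pi(k-1)}\) for \(1<k\le n\).

\begin{lemma}\label{lem:gaps}
  There is \(N>0\) such that, for \(e\) ordered by \(\pi\), whether
  \(x(e)\in A\) depends only on \(\pi\), the numbers \(\min(g_k,N)\), and the
  residues of the \(g_k\) modulo \(N\).
\end{lemma}

\begin{proof}
  Let \(D\) be the set of subsums of \(a_1+\cdots+a_n\). Take \(\K\) as in
  Lemma~\ref{lem:kernel} and let \(N=|\K|!\). Every map \(f\colon\K\to\K\)
  satisfies \(f^{g+N}=f^g\) for \(g\ge N\). Put
  \(d_k=a_{\pi(k)}+\cdots+a_{\pi(n)}\in D\). Adding the strings \(a_i^{e_i}\)
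  digit by digit gives \(x(e)=\gamma+[d_1^{g_1}\cdots d_n^{g_n}]_G\). Hence
  \[
    x(e)\in A\iff
    0\in\partial_{d_n}^{g_n}\cdots\partial_{d_1}^{g_1}(A-\gamma),
  \]
  and each \(\partial_{d_k}\) maps \(\K\) to itself.
\end{proof}

Fix such an \(N\). Call \(e\) \emph{spread} if all its gaps are at least \(N\);
that is, if \(e_i\ge N\) for all \(i\) and \(|e_i-e_j|\ge N\) for all
\(i\ne j\). Stability removes the dependence on \(\pi\).

\begin{lemma}\label{lem:spread}
  If \(A\) is stable and \(e\) is spread, then whether \(x(e)\in A\) depends
  only on \(e\) modulo \(N\).
\end{lemma}

\begin{proof}
  Fix \(\rho\in\{0,\ldots,N-1\}^n\) and consider spread tuples
  \(e\equiv\rho\pmod N\). By Lemma~\ref{lem:gaps}, whether \(x(e)\in A\) depends
  only on the order of the coordinates of \(e\). Suppose two orders give
  different answers. Any two orders are connected by exchanges of adjacent
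  coordinates, so we may assume that they differ by exchanging adjacent
  coordinates \(e_i\) and \(e_j\). Choose the names so that \(x(e)\in A\) in the
  order with \(e_i<e_j\), and \(x(e)\notin A\) in the other.

  If \(k_1,\ldots,k_n\) are distinct positive integers, then \(e=\rho+2Nk\) is
  spread and is ordered in the same way as \(k\). Given \(\ell\), fix the
  \(k_h\) for \(h\ne i,j\) in the order common to both, leaving a run of unused
  positive integers \(t+1,\ldots,t+2\ell\) at the place occupied by \(i\) and
  \(j\). For \(1\le p,q\le\ell\) set
  \[
    k_i=t+2p-1,\qquad k_j=t+2q .
  \]
  Then \(x(e)=u_p+v_q\), where \(v_q=[a_j^{e_j}]_G\) depends only on \(q\), and
  the sum \(u_p\) of the remaining terms depends only on \(p\). Now
  \(u_p+v_q\in A\iff k_i<k_j\iff p\le q\). As \(\ell\) was arbitrary, \(A\) is
  not stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
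  Groupless \(F^r\)-sets are groupless \(F\)-sets, so we may replace \(F\) by a
  power and assume \(A=[L]_F\) with \(L\) sparse over an \(F\)-spanning set. By
  Fact~\ref{fact:sparse} and Lemma~\ref{lem:cover}, \(A\) lies in the image of a
  \(G\)-cycle map for some positive power \(G\) of \(F\). It therefore suffices
  to show that \(A\cap x(\N^n)\) has the required form for \emph{every}
  \(G\)-cycle map \(x\). We induct on the number \(n\) of variables. If \(n=0\)
  the image is a single point and the claim is clear.

  Let \(n>0\), take \(N\) as in Lemma~\ref{lem:gaps}, and put
  \[
    T=\{x(e):e\text{ is not spread}\},\qquad
    S_\rho=\{x(e):e\equiv\rho\ (\mathrm{mod}\ N)\}
    \quad\text{for }\rho\in\{0,\ldots,N-1\}^n .
  \]
  A tuple fails to be spread exactly when it satisfies one of the finitely many
  equations \(e_j=c\) or \(e_j=c+e_i\), with \(0\le c<N\) and \(i\ne j\). By
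  Remark~\ref{rem:maps}(b), \(T\) is a finite union of images of \(G\)-cycle
  maps in \(n-1\) variables. Hence \(T\) is a groupless \(F\)-set, and by
  induction \(A\cap T\) has the required form. Each \(S_\rho\) is a groupless
  \(F\)-set by Remark~\ref{rem:maps}(a) and (c).

  Every element of \(S_\rho\setminus T\) is \(x(e)\) for some \(e\equiv\rho\),
  and this \(e\) is spread because \(x(e)\notin T\). So by
  Lemma~\ref{lem:spread}, \(S_\rho\setminus T\) is either contained in \(A\) or
  disjoint from \(A\). The \(S_\rho\) cover \(x(\N^n)\), and therefore
  \[
    A\cap x(\N^n)=(A\cap T)\cup
    \bigcup_{\rho\,:\,S_\rho\setminus T\subseteq A}(S_\rho\setminus T).
    \qedhere
  \]
\end{proof}

\section{NIP expansions}

Lemmas~\ref{lem:cover} and~\ref{lem:gaps} make no use of stability, and they
also yield the other model-theoretic theorem of \cite{hawthorneF}. Following
that paper, call \(A\subseteq\Gamma\) \emph{\(F\)-EDP} if
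\[
  A=\{[\sigma_1^{k_1}\cdots\sigma_m^{k_m}]_F:k\in P\}
\]
for some strings \(\sigma_i\) over \(\Gamma\) and some \(P\subseteq\N^m\)
definable in \((\N,+)\). Every \(F\)-sparse set is of this form. To see this,
list the strings from Fact~\ref{fact:sparse}, let \(P\) select the pieces of the
union, and insert \(r-1\) zeroes after each letter to pass from base \(F^r\) to
base \(F\).

\begin{theorem}[Hawthorne]\label{thm:nip}
  Suppose \((\Gamma,+)\) is weakly minimal and has an \(F^r\)-spanning set for
  some \(r>0\). If \(A\) is \(F\)-EDP then \((\Gamma,+,A)\) is NIP.
\end{theorem}

We keep Hawthorne's plan, which is to interpret the structure induced on \(A\)
in the NIP structure \((\N,+)\) and then apply part (a) of the following fact.
Only the verification is shorter.

\begin{fact}[{\cite[Theorem 2.9 and Section 3.1]{conant20}}]\label{fact:wm}
  Suppose \((\Gamma,+)\) is weakly minimal. Definability is with parameters.
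  \begin{enumerate}[label=(\alph*)]
    \item If \(A\subseteq\Gamma\), equipped with the traces of all
      \((\Gamma,+)\)-definable relations, is NIP, then so is \((\Gamma,+,A)\).
    \item For each \(q\in\N\), the subgroup \(q\Gamma\) is finite or has finite
      index.
    \item Every definable subset of \(\Gamma^t\) is a Boolean combination of
      sets \(\{y:\gamma+\sum_jm_jy_j\in q\Gamma\}\), with \(\gamma\in\Gamma\),
      \(m_j\in\mathbb{Z}\) and \(q\in\N\). (This holds in all abelian groups.)
  \end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:nip}]
  Discard any empty \(\sigma_i\), and apply Lemma~\ref{lem:cover} with
  \(\delta\) divisible by \(r\). In its proof the relations \(s_j=s\) and
  \(t_j=t\), for fixed \(s,t\in\Gamma\), are definable in \((\N,+)\) as
  conditions on \((j,k)\). So the tuple \(e\) chosen there is a definable
  function of \(k\), and \(A=x(Q)\) for a \(G\)-cycle map \(x\) and a set
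  \(Q\subseteq\N^n\) definable in \((\N,+)\).

  It remains to show that the preimage under \(x\times\cdots\times x\) of each
  definable subset of \(\Gamma^t\), including the diagonal of \(\Gamma^2\), is
  definable in \((\N,+)\). An expression \(\gamma+\sum_jm_jx(e^{(j)})\) is a
  \(G\)-cycle map \(z\) in \(tn\) variables. So by Fact~\ref{fact:wm}(c) we need
  only consider \(z^{-1}(q\Gamma)\). If \(q\Gamma\) is finite, it is the value
  set of a finite language over an \(F^r\)-spanning set, and definability
  follows from Lemma~\ref{lem:gaps} applied to \(F^r\). Otherwise
  \(\Gamma/q\Gamma\) is finite. The sequence \(([a^i]_G)_{i\in\N}\) is the orbit
  of \(0\) under \(y\mapsto a+Gy\), so it is eventually periodic modulo
  \(q\Gamma\), and again \(z^{-1}(q\Gamma)\) is definable.
\end{proof}

\end{document}
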